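# Decoupling Thresholds in FAPT: Step vs Fermi Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global Fractional Analytic Perturbation Theory (FAPT) crosses a heavy-quark threshold by switching between fixed-flavor spectral densities with a step function. We determine, at any loop order, which switching profiles let the heavy quark decouple up to power corrections. There is exactly one, the Fermi profile $\sigma/(\sigma+M^2)$. Every other profile leaves a logarithmically falling defect, whose leading term we compute. The Fermi profile gives the global Euclidean couplings in closed form and preserves spectral positivity. We extend it to flavor-dependent coefficients and to exact mass dependence. As applications we (i) remove spurious threshold divergences from the timelike pion form factor and (ii) show that the reported 16% top-quark reduction of $\Gamma(H\to b\bar b)$ is an artifact of the threshold prescription.

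## 1. Analytic perturbation theory and its global version

The coupling $a_f=\alpha_s^{(f)}/\pi$ of QCD with $f$ flavors obeys

$$\frac{da_f}{d\ln Q^2}=-\sum_{k=0}^{l-1}\beta_k^{(f)}a_f^{k+2},\qquad b_f\equiv\beta_0^{(f)}=\frac{33-2f}{12}.\tag{1}$$

The loop order $l$ is arbitrary throughout. APT [1] and FAPT [2] replace a power $a_f^\nu$, $\nu>0$, by its Euclidean and Minkowskian images

$$\mathcal A^{(f)}_\nu(Q^2)=\int_0^\infty\frac{\rho^{(f)}_\nu(\sigma)\,d\sigma}{\sigma+Q^2},\qquad 
\mathfrak A^{(f)}_\nu(s)=\int_s^\infty\frac{\rho^{(f)}_\nu(\sigma)\,d\sigma}{\sigma},\tag{2}$$

where $\rho^{(f)}_\nu(\sigma)=\frac1\pi\operatorname{Im}a_f^\nu(-\sigma-i0)$. At fixed $f$ these have been worked out through five loops [3].

We assume that the densities are bounded on $\sigma>0$, as they are at one and two loops. They depend only on $\sigma/\Lambda_f^2$, so the bound is independent of $\Lambda_f$.

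Outside a circle of radius proportional to $\Lambda_f^2$ that encloses the Landau singularities, one has the standard relations

$$\mathfrak A^{(f)}_\nu(s)=\frac1{2\pi}\int_{-\pi}^{\pi}a_f^\nu(se^{i\phi})\,d\phi,\qquad 
\mathcal A^{(f)}_\nu(Q^2)=a_f^\nu(Q^2)+O(\Lambda_f^2/Q^2).\tag{3}$$

In the first, both sides have the same derivative and vanish at infinity. The second is Cauchy's formula for the exterior of the circle.

For the $h$-th quark, $h=4,5,6$, define $M_h$ as the point where the two couplings cross:

$$a_h(M_h^2)=a_{h-1}(M_h^2).\tag{4}$$

With continuous matching at the $\overline{\rm MS}$ mass $m_h=m_h(m_h)$, as used for $l\le2$, we have $M_h=m_h$. For $l\ge3$ the matching relation [4] is $a_{h-1}=a_h[1-\frac16a_h\ln(\mu^2/m_h^2)+\frac{11}{72}a_h^2+\dots]$, which gives $\ln(M_h^2/m_h^2)=\frac{11}{12}a_h+O(a_h^2)$.

A global version of FAPT is obtained by inserting into (2) a mixture of the fixed-flavor densities,

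$$\rho^w_\nu(\sigma)=\rho^{(3)}_\nu(\sigma)+\sum_{h=4}^6w\!\left(\ln\frac{\sigma}{M_h^2}\right)\left[\rho_\nu^{(h)}(\sigma)-\rho_\nu^{(h-1)}(\sigma)\right].\tag{5}$$

The established choice is a step, $w(x)=\theta(x-x_0)$. It was used by Shirkov [5], extended by Bakulev to fractional powers and flavor-dependent coefficients [6], and retained in later work [7, 8].

Shirkov observed that the resulting couplings differ from the fixed-flavor ones by "shift constants", which he estimated numerically [5]. Milton and Solovtsova instead adjusted the $\Lambda_f$ to make $\mathfrak A_1$ continuous [9]. Smooth thresholds are also available in mass-dependent renormalization schemes [10], but those couplings keep their Landau singularities.

The decoupling theorem [11] requires the effect of a heavy quark at low momenta to vanish as a power of its mass. We ask which profiles $w$ meet this requirement.

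## 2. Threshold profiles and decoupling

### 2.1 The defect

Consider one threshold $M=M_h$. Label the theories below and above it by $-$ and $+$, so that $b_--b_+=1/6$. Put

$$a=a_\pm(M^2),\qquad x=\ln(\sigma/M^2),\qquad \delta\rho_\nu=\rho_\nu^+-\rho_\nu^-.$$

The heavy-quark limit is $M\to\infty$ at fixed $\Lambda_-$. In this limit $a\to0$ and $\ln(M^2/\Lambda_\pm^2)\sim1/(b_\pm a)$, so eventually $\Lambda_+<\Lambda_-$.

Call a real function $w$ of bounded variation an *admissible profile* if $w(-\infty)=0$, $w(+\infty)=1$, and

$$\int e^{\varepsilon|x|}\,|dw(x)|\le K\tag{6}$$

for some $K$ and $0<\varepsilon<1$. This says that the switch is complete up to powers of $\sigma/M^2$ and $M^2/\sigma$. We do not require $w$ to be monotone, positive or continuous.

Define the *defect*

$$C_\nu=\int_{-\infty}^\infty w(x)\,\delta\rho_\nu\,dx.\tag{7}$$

We have $|w|\le K\min(1,e^{\varepsilon x})$ and $Q^2/(\sigma+Q^2)\le(Q^2/\sigma)^{\varepsilon/2}$. Equations (2) therefore give, below threshold,

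$$\mathfrak A^w_\nu(s)-\mathfrak A^-_\nu(s)=C_\nu+O\big((s/M^2)^{\varepsilon}\big),$$
$$\mathcal A^w_\nu(Q^2)-\mathcal A^-_\nu(Q^2)=C_\nu+O\big((Q^2/M^2)^{\varepsilon/2}\big).\tag{8}$$

The same constant appears in both regions. The quark decouples with power accuracy if and only if $C_\nu$ vanishes as a power of $1/M$.

### 2.2 Only the Fermi profile decouples

Introduce the moments

$$\mu_n=\int dw(x)\,\frac1{2\pi}\int_{-\pi}^\pi(x+i\phi)^n\,d\phi .\tag{9}$$

In particular, $\mu_1=\int x\,dw$ and $\mu_2=\int x^2dw-\pi^2/3$. We write $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$.

**Theorem 1.** *At every loop order the following hold.*

*(i) The Fermi profile*

$$w_F(x)=\frac1{1+e^{-x}}=\frac{\sigma}{\sigma+M^2}\tag{10}$$

*has $C_\nu=O(\Lambda_-^2/M^2)$ for every $\nu>0$.*

*(ii) Every other fixed admissible profile has a first index $k\ge1$ with $\mu_k\neq0$. For every $\nu>0$,*

$$C_\nu=(-1)^{k+1}\frac{(\nu)_k}{k!}\,\big(b_-^k-b_+^k\big)\,\mu_k\,a^{\nu+k}\,[1+O(a)].\tag{11}$$

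*Such a profile fails to decouple with power accuracy for every $\nu$.*

*(iii) Let the profile depend on $a$, with $\varepsilon$ and $K$ fixed. If $C_\nu=O(a^{\nu+N+1})$ for $\nu=1,\dots,N$, then $\mu_n=O(a^{N+1-n})$ for $n=1,\dots,N$. If all integer powers decouple with power accuracy, then $dw\to dw_F$ weakly as $a\to0$.*

*Proof.* (i) Since $w_F\,dx=d\sigma/(\sigma+M^2)$, we have

$$C_\nu=\mathcal A_\nu^+(M^2)-\mathcal A_\nu^-(M^2).$$

The perturbative parts cancel by (4), and (3) bounds the rest.

For (ii) and (iii) we first derive an expansion of $C_\nu$. The functions $u_\pm(t)=a_\pm(M^2e^{t/a})/a$ solve

$$\frac{du_\pm}{dt}=-\sum_k\beta_k^\pm a^ku_\pm^{k+2},\qquad u_\pm(0)=1.$$

The right side is polynomial in $u_\pm$ and $a$. Hence, for some $0<c<1/b_-$, the solutions are holomorphic in $(t,a)$ and satisfy $|u_\pm-1|\le\frac12$ for $|t|\le c$ and small $|a|$.

At $a=0$ the solutions are $1/(1+b_\pm t)$. Taylor's theorem then gives, uniformly for $|t|\le c/2$,

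$$u_\pm^\nu=1+\sum_{n=1}^Nu^\pm_{\nu,n}t^n+O(|t|^{N+1}),\qquad u^\pm_{\nu,n}=\frac{(\nu)_n}{n!}(-b_\pm)^n+O(a).\tag{12}$$

Because $d\mathfrak A_\nu/dx=-\rho_\nu$ is bounded, $|\mathfrak A_\nu^\pm(M^2e^x)|\le{\rm const}\cdot(1+|x|)$ uniformly in small $a$. We may therefore integrate (7) by parts:

$$C_\nu=\int\big[\mathfrak A_\nu^+-\mathfrak A_\nu^-\big](M^2e^x)\,dw(x).\tag{13}$$

By (6), the region $|x|>c/(4a)$ contributes $O(e^{-\varepsilon c/(8a)})$ to (13) and to each moment (9). In the remaining region, for small $a$, the point $s=M^2e^x$ lies outside the Landau circle and $|a(x+i\phi)|\le c/2$. There we insert (3) and use (12) with $t=a(x+i\phi)$. The result is

$$a^{-\nu}C_\nu=\sum_{n=1}^N\big(u^+_{\nu,n}-u^-_{\nu,n}\big)\,\mu_na^n+O(a^{N+1}).\tag{14}$$

The remainder bound depends on the profile only through $\varepsilon$ and $K$.

(ii) For $|t|<\varepsilon$,

$$1+\sum_{n\ge1}\mu_n\frac{t^n}{n!}=\frac{\sin\pi t}{\pi t}\int e^{tx}\,dw(x).$$

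Suppose that all $\mu_n$ vanish. Then $\int e^{tx}dw=\pi t/\sin\pi t$ near $t=0$, and by analytic continuation on the whole imaginary axis. On the other hand,

$$\int e^{tx}\,dw_F=\Gamma(1+t)\Gamma(1-t)=\frac{\pi t}{\sin\pi t}.$$

Uniqueness of the Fourier transform gives $dw=dw_F$. Any other profile thus has a first nonzero moment $\mu_k$, and (14) with $N=k$ gives (11).

(iii) For $k=1,\dots,N$, sum (14) over $\nu=1,\dots,k$ with weights $(-1)^{k-\nu}\binom k\nu$. This replaces $u_\pm^\nu$ by $(u_\pm-1)^k$, since the constant term cancels between $+$ and $-$. The Taylor series of $(u_\pm-1)^k$ begins with $[(-b_\pm)^k+O(a)]\,t^k$.

We obtain a triangular linear system for the $N$ numbers $\mu_na^n$. Its coefficients are bounded, its diagonal entries tend to $(-b_+)^k-(-b_-)^k\ne0$, and its right sides are $O(a^{N+1})$. Hence $\mu_na^n=O(a^{N+1})$.

If this holds for all $N$, every $\mu_n$ tends to zero. By (6), any sequence of the measures $dw$ has a weakly convergent subsequence, along which the moments also converge. The argument in (ii) identifies each limit as $dw_F$. ∎

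### 2.3 The step

For $w=\theta(x-x_0)$ we have $\mu_1=x_0$ and $\mu_2=x_0^2-\pi^2/3$. These cannot both be small. Using (14) with $b_-^2-b_+^2=(17-h)/18$, we find the defects of the three prescriptions in use.

- **Step at $\sigma=\kappa^2m_h^2$ with $\kappa\ne1$**, for example $\kappa=2$ [8]. Then
$$C_\nu=\frac\nu6\,\ln\kappa^2\;a^{\nu+1}+O(a^{\nu+2}).$$
The dependence on the arbitrary matching scale stays at this order however many loops are included.

- **Step at $\sigma=m_h^2$** [5–7]. Then
$$C_\nu=\nu\left[\frac{\pi^2(\nu+1)(17-h)}{108}-\frac{11}{72}\right]a^{\nu+2}+O(a^{\nu+3}),\tag{15}$$
where the term $11/72$ is absent for $l\le2$. The bracket is positive for all $\nu>0$. For the top quark and $\alpha_s(m_t^2)=0.108$, the shift of $\alpha_s$ is $\pi C_1\approx2.5\times10^{-4}$. This agrees with Shirkov's numerical estimate $3\times10^{-4}$ [5].

- **Timelike matching** [9]. Changing $\Lambda_+$ moves the crossing point $M$, and so amounts to changing $x_0$. Tuning $x_0$ to give $C_1=0$ leaves
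$$C_\nu=\nu(\nu-1)\,\frac{\pi^2(17-h)}{108}\,a^{\nu+2}+O(a^{\nu+3}).$$

Smoothing the step with a physical phase-space factor does not help, because no profile that vanishes below a threshold equals $w_F$.

## 3. Global FAPT in closed form

### 3.1 Couplings

Let $F_f$ be $a_f^\nu$, or a finite sum of positive powers with $f$-dependent coefficients and exponents, or any other fixed-flavor quantity with a bounded density $\rho_f$ for which the integrals (2) converge absolutely. Denote its images by $\mathcal F_f$ and $\mathfrak F_f$. Put

$$\delta_h=\mathcal F_h-\mathcal F_{h-1},\qquad J_h=\delta_h(M_h^2),\qquad z_h=Q^2/M_h^2,$$
$$\delta\rho_h=\rho_h-\rho_{h-1},\qquad B_h=\sup|\delta\rho_h|,\qquad w_h=\sigma/(\sigma+M_h^2).$$

To compare with the $f$-flavor theory, let $t_h=M_h^2/Q^2$ for $h\le f$ and $t_h=Q^2/M_h^2$ for $h>f$. In the Minkowski region replace $Q^2$ by $s$. All $t_h$ are small well inside the $f$-flavor window. Finally, let

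$$k(t)=\frac{t\ln t}{t-1}.$$

**Theorem 2.** *The Fermi mixture $\rho^{\rm mix}=\rho_3+\sum_hw_h\,\delta\rho_h$ has the images*

$$\boxed{\;\mathcal F^{\rm mix}(Q^2)=\mathcal F_3(Q^2)+\sum_{h}\frac{Q^2\delta_h(Q^2)-M_h^2\,\delta_h(M_h^2)}{Q^2-M_h^2}\;}\tag{16}$$

$$\mathfrak F^{\rm mix}(s)=\mathfrak F_3(s)+\sum_h\left[J_h-\int_0^s\frac{\delta\rho_h\,d\sigma}{\sigma+M_h^2}\right].\tag{17}$$

*The function (16) is holomorphic off the negative real axis. The density $\rho^{\rm mix}$ is a convex combination of the $\rho_f$, so it is nonnegative whenever they are. For every $f$ and all $Q^2,s>0$,*

$$|\mathcal F^{\rm mix}-\mathcal F_f|\le\sum_hB_h\,k(t_h)+\sum_{h>f}|J_h|,$$
$$|\mathfrak F^{\rm mix}-\mathfrak F_f|\le\sum_hB_h\ln(1+t_h)+\sum_{h>f}|J_h|.\tag{18}$$

*For $F_f=a_f^\nu$ one has $J_h=O(\Lambda_{h-1}^2/M_h^2)$, so every term is a power correction.*

*Proof.* Equation (16) follows from the identity

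$$\frac{\sigma}{(\sigma+M^2)(\sigma+Q^2)}=\frac1{Q^2-M^2}\left[\frac{Q^2}{\sigma+Q^2}-\frac{M^2}{\sigma+M^2}\right].$$

Equation (17) follows from $J_h=\int_0^\infty\delta\rho_h\,d\sigma/(\sigma+M_h^2)$. Holomorphy follows from the spectral representation.

The weights of $\rho_3,\dots,\rho_6$ in $\rho^{\rm mix}$ are $1-w_4$, $w_4-w_5$, $w_5-w_6$ and $w_6$. They sum to one, and they are nonnegative because $M_4<M_5<M_6$.

Subtracting $\mathcal F_f=\mathcal F_3+\sum_{h\le f}\delta_h$ from (16) gives

$$\mathcal F^{\rm mix}-\mathcal F_f=\sum_{h\le f}\frac{\delta_h-J_h}{z_h-1}+\sum_{h>f}\left[J_h+\frac{z_h(\delta_h-J_h)}{z_h-1}\right].\tag{19}$$

We also have

$$\left|\frac{d\delta_h}{d\ln Q^2}\right|\le B_h\int_0^\infty\frac{Q^2\,d\sigma}{(\sigma+Q^2)^2}=B_h,$$

so that $|\delta_h-J_h|\le B_h|\ln z_h|$. Together with $\ln z/(z-1)=k(1/z)$, this proves the first bound.

In the Minkowski region, (17) gives

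$$\mathfrak F^{\rm mix}-\mathfrak F_f=-\sum_{h\le f}\int_s^\infty\frac{M_h^2\,\delta\rho_h\,d\sigma}{\sigma(\sigma+M_h^2)}+\sum_{h>f}\left[J_h-\int_0^s\frac{\delta\rho_h\,d\sigma}{\sigma+M_h^2}\right].\tag{20}$$

Each integral is at most $B_h\ln(1+t_h)$ in modulus. The last claim is Theorem 1(i). ∎

For a single threshold, (16) reads

$$\mathcal A_\nu^{\rm mix}(Q^2)=\frac{Q^2\mathcal A_\nu^+(Q^2)-M^2\mathcal A_\nu^-(Q^2)-M^2J}{Q^2-M^2}.\tag{21}$$

Any fixed-flavor Euclidean result is thus made global without further integration. No matching scale enters apart from the crossing points, which are fixed by the $\Lambda_f$.

At fixed $z=Q^2/M^2$, (21) gives

$$\mathcal A^{\rm mix}_\nu-\mathcal A^-_\nu=\frac\nu6\,a^{\nu+1}k(z)+O(a^{\nu+2}).$$

The momentum dependence $k(t)$ in (18) is therefore attained.

### 3.2 Flavor-dependent coefficients and exponents

If coefficients or anomalous dimensions depend on $f$, the perturbative quantities $F_h$ and $F_{h-1}$ need not cross at $M_h^2$. Then $J_h$ is not a power correction. One further term removes it. Define

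$$\Theta(z)=\int_0^\infty\frac{z\,d\tau}{(\tau+z)(1+\tau)^2}=\frac{z\,(z-1-\ln z)}{(z-1)^2}.\tag{22}$$

The closed form gives $\Theta(z)+\Theta(1/z)=1$. Replacing $(1+\tau)^2$ by $1+\tau$ in the integral gives $0\le\Theta(z)\le k(z)$ for $z>0$.

**Theorem 3.** *The density $\rho^{\rm dec}=\rho^{\rm mix}-\sum_hJ_h\,w_h(1-w_h)$ has the images*

$$\mathcal F^{\rm dec}=\mathcal F_3+\sum_h\left[\frac{z_h(\delta_h-J_h)}{z_h-1}+J_h\Theta(z_h)\right],\tag{23}$$

$$\mathfrak F^{\rm dec}=\mathfrak F_3+\sum_h\left[\frac{s\,J_h}{s+M_h^2}-\int_0^s\frac{\delta\rho_h\,d\sigma}{\sigma+M_h^2}\right].\tag{24}$$

*For every $f$ and all $Q^2,s>0$,*

$$|\mathcal F^{\rm dec}-\mathcal F_f|\le\sum_h(B_h+|J_h|)\,k(t_h),$$
$$|\mathfrak F^{\rm dec}-\mathfrak F_f|\le\sum_h(B_h+|J_h|)\ln(1+t_h).\tag{25}$$

*Proof.* The density $w_h(1-w_h)$ has Euclidean image $1-\Theta(z_h)$ and Minkowskian image $M_h^2/(s+M_h^2)$. This gives (23) and (24).

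In (19), each constant $J_h$ with $h>f$ becomes $J_h\Theta(t_h)$, and each term with $h\le f$ acquires $-J_h\Theta(t_h)$. In (20) the same happens with $t_h/(1+t_h)$ in place of $\Theta(t_h)$. Now use $\Theta\le k$ and $t/(1+t)\le\ln(1+t)$. ∎

When running masses or evolution factors are matched across a threshold, their normalizations change by powers of $\ln M_h$. The constants in (25) then grow at most logarithmically, and decoupling remains power-like.

Theorem 3 also applies to the couplings themselves. There it removes the residual $O(\Lambda^2/M_h^2)$ constant, which is useful at the charm threshold. Unlike Theorem 2, it does not by itself guarantee positivity.

### 3.3 Exact mass dependence

The power corrections in (23) have not yet been matched to those of massive QCD. They can be matched order by order, using the add-and-subtract idea of FONLL [12].

Consider one threshold. Write the massive perturbative series of an observable as $Z\sum_nd_n(z)a^n$, where $Z$ is independent of $Q^2$. Write the fixed-flavor series as $F_\pm=Z\sum_np_n^\pm(\ln z)a^n$, with polynomials $p_n^\pm$.

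We assume the usual form of the mass expansions. Each $d_n$ is holomorphic off the negative axis, and, up to powers of $\ln z$,

$$d_n-p_n^-=O(z)\quad(z\to0),\qquad d_n-p_n^+=O(1/z)\quad(z\to\infty).$$

Put $q_n=p_n^+-p_n^-$ and

$$r_n(z)=d_n(z)-p_n^-(\ln z)-\frac{z\,[q_n(\ln z)-q_n(0)]}{z-1}-q_n(0)\,\Theta(z).$$

**Proposition 4.** *Let $F_\pm$ be correct through order $N$. Then*

$$\mathcal F^{[N]}=\mathcal F^{\rm dec}+Z\sum_{n\le N}r_n(z)\,a^n\tag{26}$$

*is holomorphic off the negative axis and reproduces the massive series through order $N$. It tends to the resummed fixed-flavor images $\mathcal F_\pm$ with power accuracy on the two sides of the threshold. Each $r_n$ is bounded on $z>0$, so the added terms contain no large logarithms.*

*Proof.* The singularity of $r_n$ at $z=1$ is removable. By (3), the terms subtracted from $d_n$ are exactly the order-$n$ coefficient of (23). This proves the first two claims.

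As $z\to0$, the difference $d_n-p_n^-$ and the last two terms of $r_n$ are $O(z)$ up to logarithms. For $z\to\infty$, rewrite

$$r_n=d_n-p_n^+-\frac{q_n(\ln z)-q_n(0)}{z-1}+q_n(0)\,\Theta(1/z),$$

which is $O(1/z)$ up to logarithms. Continuity and Theorem 3 give the remaining claims. ∎

## 4. Timelike pion form factor

Bakulev proposed to evaluate the factorized pion form factor at timelike momenta from the boundary values $\mathcal A_\nu(-s-i0)$ [6]. With a step at $M^2$, the density jumps by

$$\delta\rho_\nu(M^2)=-\frac\nu6\,a^{\nu+1}+O(a^{\nu+2}).$$

The dispersion integral (2) then gives

$$\operatorname{Re}\mathcal A_\nu^{\rm step}(-s-i0)=-\delta\rho_\nu(M^2)\ln\left|1-s/M^2\right|+O(1),\qquad s\to M^2.$$

The couplings entering the form factor therefore diverge at each matching point.

In (16) and (23), the denominators on the cut are powers of $s+M_h^2$ and never vanish. The new boundary values are as smooth as the fixed-flavor ones. Theorem 3 also covers the $f$-dependent evolution exponents and the term $b_0(f)\alpha_s^2$ of the hard amplitude.

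## 5. Higgs boson decay into a $b\bar b$ pair

The width is proportional to $\widetilde R_S(M_H^2)$, the Minkowskian image of

$$F_f=3\,\bar m_{b,f}^2(Q^2)\left[1+\tfrac{17}3a_f+d_2(f)\,a_f^2+\dots\right].$$

Here

$$\bar m_{b,f}^2=\hat m_f^2\,\big(\alpha_s^{(f)}\big)^{\nu_f}(1+e_fa_f+\dots),$$

with $\nu_5=24/23$, $\nu_6=8/7$, $e_5=2.351$ and $e_6=2.796$. We consider only the top threshold, and write $R_f$ for the fixed-flavor images. Singlet diagrams with a top Yukawa coupling are not part of this correlator.

### 5.1 Origin of the 16% reduction

With a step at $m_t^2$, definition (2) gives the exact relation

$$\widetilde R_S^{\rm step}(s)=R_5(s)+C,\qquad C=R_6(m_t^2)-R_5(m_t^2),\qquad s<m_t^2.\tag{27}$$

The whole effect of the top quark is an additive constant.

The "complete FAPT" formula of [6] places a single invariant mass $\hat m_b^2$ in front of the analytized series. If $\hat m_6=\hat m_5$ while the exponent follows $f$, the running mass jumps at the threshold. For $\alpha_s(m_t^2)=0.108$ we find

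$$\frac{C}{R_5(m_t^2)}=\alpha_s^{16/161}\left[1+0.445\,a+O(a^2)\right]-1\approx-0.19 .\tag{28}$$

The value $\hat m_b\approx8$ GeV used in [6] gives $R_5(m_t^2)\approx25\ {\rm GeV}^2$. Hence $C\approx-4.7\ {\rm GeV}^2$.

This can be compared with Table 2 of [6]. Its entries with frozen $f=5$ coefficients equal $R_5$ up to a relative $O(a^2)$ defect.

| $L=\ln(s/\Lambda^2)$ | frozen | complete | difference |
|---|---|---|---|
| 10 | 32.44 | 27.78 | −4.66 |
| 11 | 29.11 | 24.41 | −4.70 |
| 12 | 26.38 | 21.64 | −4.74 |

Equations (27) and (28) account for both the size and the near constancy of the difference. They also explain why the effective value of $d_0$ in that table is 0.82–0.85, although $d_0=1$ for every $f$. By (8), the same constant shifts the Euclidean function, where [6] reports a similar reduction.

### 5.2 The actual top-quark effect

Let $\ell=\ln(Q^2/m_t^2)$. The matching relations and the flavor dependence of $d_2$ are [4, 13]

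$$\bar m_{b,6}^2=\bar m_{b,5}^2\left[1-a^2\left(\frac{89}{216}-\frac{5\ell}{18}+\frac{\ell^2}6\right)+O(a^3)\right],$$
$$a_6-a_5=\frac{\ell}{6}\,a^2+O(a^3),\qquad d_2(6)-d_2(5)=-\frac{65}{24}+\frac23\zeta_3 .$$

With $Z=3\bar m_{b,5}^2(m_t^2)$ they give

$$F_6-F_5=Z\left[a^2q(\ell)+O(a^3)\right],\qquad q(\ell)=-\frac{\ell^2}6+\frac{11\ell}9-\frac{337}{108}+\frac23\zeta_3,$$

where $q(0)=-2.319$. Even with matched masses, the step leaves a defect at order $a^2$:

$$C=Za^2\left[q(0)+\frac{\pi^2}{18}\right]=-1.77\,Za^2.$$

Now apply (24), with $J=Za^2q(0)$ and $\delta\rho=-Za^2q'(x)$ at this order. Setting $t=s/m_t^2$, we obtain

$$\widetilde R_S^{\rm dec}-R_5=Za^2\left[\frac{q(0)\,t}{1+t}+\left(\frac{11}9-\frac{\ln t}3\right)\ln(1+t)-\frac13{\rm Li}_2(-t)\right]+O(Za^3).\tag{29}$$

This vanishes as $t\to0$, and Theorem 3 guarantees the same at every order.

Adding $r_2$ as in Proposition 4 replaces the bracket by the known massive result [13]. Its leading power is $t\left(\frac{107}{675}-\frac2{45}\ln t\right)$.

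For $M_H=125$ GeV we have $t\approx0.59$ and $Za^2\approx9\times10^{-4}R_5(M_H^2)$. The last three rows below are the order-$a^2$ values.

| Prescription | Shift of the width |
|---|---|
| Step, common $\hat m_b$ | about −18% |
| Step, matched mass | −0.16% |
| Fermi profile, Eq. (29) | −0.004% |
| Fermi profile with $r_2$ (leading power) | +0.01% |

## 6. Concluding remarks

- At every loop order, the Fermi profile is the only fixed admissible mixture of spectral densities that decouples with power accuracy. Letting the profile depend on the coupling gives no other limiting shape.
- The step prescriptions leave defects of relative order $\alpha_s$ or $\alpha_s^2$, and higher loops do not remove them.
- The new global couplings are given by (16) and (17). They preserve positivity, obey explicit bounds in both regions, and have no threshold singularities on the cut.
- Flavor-dependent coefficients and exact masses are included by (23) and (26).
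- The 16% reduction of $\Gamma(H\to b\bar b)$ is reproduced by an unmatched invariant mass. It is not an effect of top-quark loops.

The uniqueness statement concerns mixtures of the form (5). Densities with additional terms, such as the one in Theorem 3, can also decouple.

The reason for uniqueness lies in the relation between the two regions. Couplings are matched at a Euclidean point, whereas the defect (13) is an average of Minkowskian couplings. The only admissible average that returns the Euclidean value for every power is the one given by the dispersion kernel $M^2ds/(s+M^2)^2$, and this kernel is $dw_F$.
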